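# Star products on singular reduced phase spaces: a general reduction theorem and a non-quantizable quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalzig, Neumaier and Pflaum reduced star products on cotangent bundles by free lifted actions at invariant momentum values, and raised the existence problem for singular quotients. We extend the reduction to every proper Hamiltonian action and every momentum value. It quantizes a canonical Poisson algebra of continuous functions on the quotient. This is the usual algebra of smooth functions if the local models are normal, or if the momentum map generates the vanishing ideal. No complete intersection hypothesis is needed. In general the enlargement is unavoidable: we construct a reduced space of a cotangent bundle whose algebra of smooth functions admits no star product.

## 1. Introduction

Let a Lie group $G$ act properly on a symplectic manifold $M$ with equivariant momentum map $J$. Put $Z=J^{-1}(0)$ and $X=Z/G$. Then $X$ is a stratified symplectic space with Poisson algebra $C^\infty(X)=C^\infty(M)^G|_Z$ [SL, BL]. Reduction at $\mu\in\mathfrak g^*$ means reduction at $0$ of $M\times\mathcal O_{-\mu}$, where $\mathcal O_{-\mu}$ is the coadjoint orbit. It therefore suffices to treat the zero level.

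Functions are complex valued. A *star product* on a Poisson algebra $C$ is an associative $\mathbb C[[\hbar]]$-bilinear product on $C[[\hbar]]$ with
$$f\star g=fg+O(\hbar),\qquad [f,g]=i\hbar\{f,g\}+O(\hbar^2).$$
A *quantum pair* $(\star,\hat J)$ on $M$ is an invariant bidifferential star product together with an equivariant $\hat J=J+O(\hbar)$ satisfying $[\hat J_\xi,f]=i\hbar\{J_\xi,f\}$.

### Previous results

Kowalzig, Neumaier and Pflaum [KNP] reduce quantum pairs on magnetic cotangent bundles. They assume that the action is lifted from a free action, that the momentum value is invariant, and that the fibrewise polynomials form a subalgebra. They also compute the characteristic class. For free actions on general symplectic manifolds, reduction is due to Fedosov [F] and Bordemann–Herbig–Waldmann [BHW], and the characteristic class to Reichert [R]. Orbifolds were quantized by Pflaum [P].

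For worse singularities, the strongest general result I know is that of Bordemann–Herbig–Pflaum [BHP]; see also [HIP, PRS]. It gives a continuous star product on $C^\infty(X)$ when $G$ is compact and connected, $J$ generates the vanishing ideal of $Z$, and the Koszul complex of $J$ is acyclic. Removing the last hypothesis is posed as an open problem in [HIP]. Existence on arbitrary reduced spaces is raised in [KNP, §1] and [PPT, §3].

### New results

For $z\in Z$, the stabilizer $K=G_z$ is compact. We regard the symplectic slice at $z$ as a unitary $K$-module $V$, with quadratic momentum map $J_V$ and zero set $Z_V$. Let $A_V$ be the algebra of restrictions to $Z_V$ of invariant polynomials in $w,\bar w$. Call $V$ *good* if at least one of the following holds:

* **(N)** $A_V$ is normal.
* **(G)** Every invariant polynomial vanishing on $Z_V$ lies in the ideal $(J_V)$.

For $\xi\in\mathfrak g_z$, the jet of $\hat J_\xi$ at $z$ is, in suitable formal coordinates, a Wick-ordered quadratic Hamiltonian plus a constant $c_z(\xi)$; see §2. Call the pair *normalized* if these constants vanish for all $z\in Z$. For locally free actions the condition is empty.

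**Theorem A.** *Every proper Hamiltonian $G$-manifold has a normalized quantum pair. Each normalized pair has the following properties.*

1. *It canonically determines a Poisson algebra $\mathcal C$ with $C^\infty(X)\subset\mathcal C\subset C^0(X)$, whose elements are smooth on every stratum. It also determines an algebra $\mathcal R$, isomorphic to $\mathcal C[[\hbar]]$ with a star product, and a homomorphism $\rho:(C^\infty(M)^G[[\hbar]],\star)\to\mathcal R$ deforming restriction to $Z$.*
2. *If all slices along $Z$ are good, then $\mathcal C=C^\infty(X)$, the map $\rho$ is onto, and the star product can be chosen with Fréchet continuous coefficients.*
3. *If $G$ acts freely on $Z$, then $\mathcal R$ is the quotient of $C^\infty(M)^G[[\hbar]]$ by the invariant part of the left ideal generated by $\hat J$. This is the reduced algebra of [KNP, §3.2].*

**Corollary B.** *The algebra $C^\infty(X)$ has a continuous star product in each of these cases:*

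1. *$J$ generates the vanishing ideal of $Z$.*
2. *Every stabilizer on $Z$ has as identity component a torus, $SU(2)$ or $SO(3)$.*

The first case answers the question of [HIP]. The second covers all Hamiltonian actions of tori, $SU(2)$ and $SO(3)$, at all momentum values.

**Theorem C.** *There is an explicit unitary representation $V$ of $SU(2)^4\times U(1)$ such that $C^\infty(X)$ has no star product whenever $V$ occurs as a slice along $Z$. This applies to the $14$-dimensional symplectic quotient of $V$. It also applies to a reduced space of $T^*Q$, for a compact homogeneous space $Q$ with the lifted action.*

No continuity, locality or reality of the product is assumed in Theorem C. Thus the existence problem for $C^\infty(X)$ has a negative answer, and the enlargement in Theorem A cannot be dropped. The algebra $A_V$ of the example is not normal. This also disproves the conjecture [HSS, Conjecture 1.2] that $\operatorname{Spec}A_V$ always has symplectic singularities.

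The cotangent example uses a non-invariant momentum value. We do not decide whether $\mathcal C=C^\infty(X)$ for all lifted actions at invariant values. We also do not claim that our products are bidifferential at singular points.

The construction combines Dirac's physical states with radial parts of invariant differential operators. The wall counting in §7 is inspired by the chamber combinatorics of Musson and Van den Bergh [MV]. Non-quantizable Poisson algebras with nilpotents were found earlier by Mathieu [Ma].

## 2. Normalized pairs and their local form

Scale unitary coordinates so that $i\{\bar w_a,w_b\}=\delta_{ab}$. The Wick product is the product of the normally ordered operators $\hat f=f(w,\hbar\partial_w)$. Together with $J_V$ it is a quantum pair on $V$. The operator corresponding to $J_{V,\xi}$ is a constant multiple of $\hbar\xi_V$, where $\xi_V$ is the holomorphic generating vector field.

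A *frame* at $z\in M$ is an isomorphism from the algebra of $\star$-jets at $z$ to the formal Weyl algebra of $T_zM$, with identity linear part. Give $\hbar$ degree $2$. Every derivation of the Weyl algebra has the form $\hbar^{-1}\operatorname{ad}a$. Hence two frames differ by $\exp(\hbar^{-1}\operatorname{ad}a)$ with $a$ of order at least $3$. If both are $G_z$-equivariant, $a$ can be taken invariant.

Let $z\in Z$ and $\xi\in\mathfrak g_z$. An equivariant frame sends $\hat J_\xi$ to the Wick-ordered quadratic Hamiltonian of $\xi$ plus a constant $c_z(\xi)$, because both generate the same derivation. By the preceding paragraph this constant does not depend on the frame. It does not depend on the invariant compatible complex structure either, since any two are equivariantly conjugate. The Wick pair on $V$ is normalized, by translation invariance.

**Lemma 2.1.** *Normalized pairs exist.*

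*Proof.* By properness there are an invariant symplectic connection, an invariant compatible almost complex structure, and an invariant Hermitian connection on $\det_{\mathbb C}TM$. Let $(\varpi,j)$ be a constant multiple of the equivariant curvature of the latter. Thus $j$ is an equivariant momentum map for the closed form $\varpi$. At a zero $z$ of $\xi_M$, the value $j_\xi(z)$ is a multiple of $\operatorname{tr}_{\mathbb C}(\xi|T_zM)$, and we can prescribe the factor.

The Fedosov product with Weyl curvature $\omega+\hbar\varpi$ has quantum momentum map $J+\hbar j$. By the deformed Cartan formula [MN, §3], the flat section of $J_\xi+\hbar j_\xi$ takes the value $J^{(2)}_\xi+\hbar j_\xi(z)$ at a zero $z\in Z$ of $\xi_M$. Here $J_\xi^{(2)}$ is the Weyl-ordered quadratic Hamiltonian. Evaluating flat sections at $z$ is an equivariant frame. The Wick and Weyl orderings of $J_\xi^{(2)}$ differ by a universal multiple of $\hbar\operatorname{tr}_{\mathbb C}(\xi|T_zM)$. Choose the factor to match. ∎

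Fix a normalized pair, a point $z\in Z$, and a $K$-invariant splitting $\mathfrak g=\mathfrak k\oplus\mathfrak m$. The Marle–Guillemin–Sternberg normal form identifies a neighbourhood of $Gz$ with one in $(T^*G\times V)/\!/K$. Restrict to $\exp(B)K\subset G$, where $B\subset\mathfrak m$ is a small invariant ball. This gives $K$-equivariant Darboux coordinates $(q,p,v)\in T^*\mathfrak m\times V$ in which
$$J_\xi=\langle p,a_\xi(q)\rangle+\langle J_V(v),b_\xi(q)\rangle .$$
The map $\xi\mapsto(a_\xi(q),b_\xi(q))\in\mathfrak m\oplus\mathfrak k$ is invertible. For $\xi\in\mathfrak k$ it gives $([\xi,q],\xi)$.

Let $\star_0$ be the standard-ordered product on $T^*\mathfrak m$ tensored with the Wick product on $V$. Then $[J_\xi,J_\eta]_{\star_0}=i\hbar J_{[\xi,\eta]}$. The left ideal $\mathcal L$ generated by $J$ is also generated by the $p_a$ and the components of $J_V$.

**Lemma 2.2.** *Near $z$ there is a $K$-equivariant differential equivalence $T$ from $\star$ to $\star_0$ with $T\hat J=J$. For invariant $f$ put $f^V(v)=(Tf)(0,0,v)$. Then $Tf-f^V\in\mathcal L$ near $q=p=0$.*

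*Proof.* Work on $O=\exp(B)K\times_KS$, where $S$ is a small invariant ball in $\mathfrak m^*\times V$. Its invariant second de Rham cohomology vanishes. By the classification [BBG], a $K$-equivariant equivalence therefore takes $\star$ to $\star_0$.

For $\xi\in\mathfrak k$ the map $\operatorname{ad}\xi|_{\mathfrak m}$ is skew, so the standard and Wick orderings of $\langle p,[\xi,q]\rangle$ agree. Since the pair is normalized, we now have $\hat J=J$ on $\mathfrak k$.

Suppose $\hat J=J+\hbar^r\phi+\cdots$ with $r\ge1$. Then $\phi:\mathfrak g\to C^\infty(O)$ is a $K$-equivariant cocycle vanishing on $\mathfrak k$. For $s\in S$, the one-form $\xi g\mapsto\phi_\xi(gs)$ on $\exp(B)K$ is closed and pulls back to zero on the deformation retract $K$. It has a unique primitive vanishing on $K$.

By uniqueness, these primitives descend to a $K$-invariant function on $O$. Choosing its sign, we get $u$ with $\{J_\xi,u\}=\phi_\xi$. The automorphism $\exp(-i\hbar^{r-1}\operatorname{ad}u)$ removes $\phi$ and fixes $\hat J|_{\mathfrak k}$. Iteration gives $T$.

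Finally, write $p_a=\sum_\xi c_a^\xi(q)\star_0J_\xi$. Since $Tf$ commutes with $J$,
$$\hbar^{-1}[p_a,Tf]=\sum_\xi\hbar^{-1}[c^\xi_a,Tf]\star_0J_\xi .$$
Hence $\partial_{q^a}Tf\in\mathcal L$. Set $p=0$ and integrate in $q$. ∎

## 3. The reduced algebra

Call $z\in Z$ *principal* if $Z_V=V^K$ for its slice. Then $V=E\oplus U$ with $E=V^K$ and $J_U^{-1}(0)=0$. By Kempf–Ness, $\mathbb C[U]^{\mathfrak k}=\mathbb C$.

Principal points form an open subset of $Z$. It is dense, because every other point is a limit of points of $Z$ with smaller stabilizer. Its image $X_{\rm pr}\subset X$ is a symplectic manifold.

Put $\hbar=\epsilon^2$ and $\dim M=2n$. Through a frame, the jets at $z$ act on Laurent series of tempered distributions, $\mathcal S'(\mathbb R^n)((\epsilon))$, by $q\mapsto\epsilon x$ and $p\mapsto-i\epsilon\partial_x$. This module is independent of choices up to isomorphism. Indeed, a change of Darboux basis is implemented by a metaplectic operator, and a change of frame by $\exp(a/\hbar)=1+O(\epsilon)$.

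A *physical state* at $z$ is a vector killed by all $\hat J_\xi$. Invariant functions act on physical states. Let $\mathcal I$ be the sheaf of two-sided ideals of invariant formal functions that kill all physical states at all principal points.

In the chart of Lemma 2.2, the physical states at $(0,0,v)$ are the vectors $1\otimes\psi$, with $\psi$ a physical state for $V$ at $v$. An invariant $f$ acts on them as $f^V$. The point $(0,0,v)$ is principal exactly when $v$ is. Hence $f\in\mathcal I$ if and only if $f^V$ lies in the corresponding ideal for $V$.

**Lemma 3.1.** *Near a principal point, $f\mapsto f^V|_E$ is a homomorphism onto the Wick algebra of $E$, with kernel $\mathcal I$.*

*Proof.* Expansion in Hermite functions embeds $\mathcal S'$ in the formal Fock space. There $\mathfrak k$ acts as on power series on $E\oplus U$. Since $\mathbb C[U]^{\mathfrak k}=\mathbb C$, the physical states at $(y,0)$ are arbitrary states for $E$ tensored with the vacuum of $U$.

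The operator $f^V$ preserves these states. It therefore acts by its vacuum expectation in $U$, which is $f^V|_E$. The formal Wick algebra of $E$ acts faithfully, and this gives both multiplicativity and the kernel. Modulo $\hbar$ the map is restriction, so it is onto. ∎

Thus the quotient by $\mathcal I$ is a sheaf of star product algebras on $X_{\rm pr}$. Let $\mathcal D$ be its algebra of global sections, and let $\rho:C^\infty(M)^G[[\hbar]]\to\mathcal D$ be the natural map. Define $\mathcal R$ as the $\hbar$-adic closure of
$$\{d\in\mathcal D:\ \hbar^kd\in\operatorname{im}\rho\ \text{ for some }k\}.$$
It is a complete torsion-free algebra with $\mathcal R\cap\hbar\mathcal D=\hbar\mathcal R$. Therefore $\mathcal C=\mathcal R/\hbar\mathcal R$ is a Poisson subalgebra of $C^\infty(X_{\rm pr})$ containing $C^\infty(X)$. Any linear section $\mathcal C\to\mathcal R$ yields a star product on $\mathcal C$.

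It remains to control $\mathcal C$ at the singular points. Put
$$\mathcal K_k=\rho^{-1}(\hbar^k\mathcal D),\qquad \sigma_k f=\hbar^{-k}\rho(f)\bmod\hbar .$$
Then $\mathcal C=\bigcup_k\sigma_k(\mathcal K_k)$. We use three facts.

**(a)** The space $\mathcal K_k$ is a two-sided ideal, stable under $\hbar^{-1}[g,\cdot\,]$ for invariant $g=g_0+O(\hbar)$. Moreover
$$\sigma_k(g\star f)=g_0\,\sigma_kf,\qquad \sigma_k(\hbar^{-1}[g,f])=i\{g_0,\sigma_kf\}.$$

**(b)** If $f\in\mathcal K_k$, then $f^V\in\mathcal K_k$ for $V$, with the same $\sigma_k$. Indeed, $f\in\mathcal K_k$ means that near each principal point $f\in\hbar^kg+\mathcal I$ for some $g$, and then $\sigma_kf=g_0|_Z$.

**(c)** Write $V=V^K\times W$, with coordinates $(y,w)$. Using product charts, $\rho$ for $V$ is $\rho$ for $W$ with $y$ as a parameter. The substitution $(w,\epsilon)\mapsto(tw,t\epsilon)$ respects the Wick product and the physical states of $W$. So for $t>0$ the map $\delta_tf(y,w,\hbar)=f(y,tw,t^2\hbar)$ preserves $\mathcal K_k$, and
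$$\sigma_k(\delta_tf)(y,w)=t^{2k}(\sigma_kf)(y,tw).$$

## 4. Leading terms of polynomials

Fix a unitary $K$-module $V$. Put $A=A_V$, and let $R=\mathbb C[w,\bar w,\hbar]^K$ with the Wick product.

**Proposition 4.1.** *The algebra $A$ is a domain, and $\sigma_k(R\cap\mathcal K_k)$ lies in its normalization $\tilde A$. If $V$ is good, it lies in $A$.*

*Proof.* Let $\pi:V\to Y=V/\!/K_{\mathbb C}$ be the affine quotient. Let $v$ be principal, with stabilizer $H$ and slice $(\mathfrak k_{\mathbb C}v)^\perp=E\oplus U$. Then $v\in E$, and the orbit $K_{\mathbb C}v$ is closed. Use holomorphic coordinates
$$w=\exp(x)(v+y+u),\qquad x\in\mathfrak h_{\mathbb C}^\perp,\quad y\in E,\quad u\in U .$$
By Luna's slice theorem [Lu], $Y$ is smooth at $\pi(v)$, and $y$ gives local coordinates on it.

*Step 1: if $f\in R$ and $\hat f$ kills $\mathbb C[Y]$, then $f\in\mathcal I$.*

Hermite expansion embeds the states at $v$ in $e^{\bar v\cdot(w-v)/\hbar}\,\mathbb C[[(w-v)/\epsilon]]((\epsilon))$, with $f$ acting as $\hat f$. The function $\bar v\cdot(w-v)-\bar v\cdot y$ vanishes to second order at $v$. So this module equals
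$$e^{\bar v\cdot y/\hbar}\,\mathbb C[[x/\epsilon,\,y/\epsilon,\,u/\epsilon]]((\epsilon)).$$
A physical state is killed by all $\xi_V$. It is therefore killed by $\partial_x$ and by the linear action of $\mathfrak h$ on $u$. As $\mathbb C[U]^{\mathfrak h}=\mathbb C$, it depends only on $y$.

On the other hand, invariant polynomials realize all finite jets of functions of $y$. Hence $\hat f$ lies in the left ideal generated by $\partial_x$ and $\partial_u$, and it kills the physical states.

*Step 2: symbols.*

Let $f(w,\bar w)$ be invariant and homogeneous of degree $m$ in $\bar w$. The operator $f(w,\partial_w)$ induces a differential operator of order at most $m$ on $Y_{\rm reg}$. Let $s(f)$ be its symbol of order $m$.

At a principal point, $\bar v=\pi^*\eta(v)$ for a unique covector $\eta(v)$, and $s(f)(\eta(v))=f(v,\bar v)$. The map $\eta:X_{\rm pr}\to T^*Y_{\rm reg}$ pulls the Liouville form back to $\bar w\,dw$. It therefore pulls the holomorphic symplectic form back to a nondegenerate form. Since $\dim_{\mathbb R}X_{\rm pr}=\dim_{\mathbb C}T^*Y_{\rm reg}$, it is a maximally totally real immersion.

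Thus $f$ vanishes on a nonempty open subset of $X_{\rm pr}$ if and only if $s(f)=0$. It follows that $s$ embeds $A$ in the domain $\mathcal O(T^*Y_{\rm reg})$, and that nonzero elements of $A$ have nowhere dense zero sets.

*Step 3: leading terms are rational.*

Each vector of $E$ is the value at $v$ of an invariant polynomial vector field, because the orbit is closed and $K_{\mathbb C}$ is reductive. So there is a nonzero $h\in\mathbb C[Y]$ such that $\{h\neq0\}\subset Y$ is smooth and invariant vector fields span its tangent bundle.

Suppose $f$ as in Step 2 vanishes on $Z_V$. The induced operator then has order less than $m$. For large $N$, the operator $h^Nf(w,\partial_w)$ agrees on $\mathbb C[Y]$ with an operator $P$ of order less than $m$, built from invariant functions and vector fields. By Step 1, $\hbar^m(h^Nf(w,\partial_w)-P)$ defines an element of $R\cap\mathcal I$ congruent to $h^Nf$ modulo $\hbar$.

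Now let $f\in R\cap\mathcal K_k$ with $k\ge1$. Its constant term $f_0$ vanishes on the complex cone $Z_V$, and so does each bihomogeneous component of $f_0$. Hence
$$h^N\star f=g+\hbar f',\qquad g\in R\cap\mathcal I,\quad f'\in R\cap\mathcal K_{k-1}.$$
This gives $h^N\sigma_kf=\sigma_{k-1}f'$. By induction, $\sigma_kf\in A[1/h]$.

Under (G), write $f_0=\sum f^aJ_{V,a}$ with $(f^a)$ equivariant, and take $g=\sum f^a\star J_{V,a}$. The same induction, with $h=1$, gives $\sigma_kf\in A$.

*Step 4: leading terms are integral.*

The ring $R$ is Noetherian. By (a), $A^{(k)}=\sigma_k(R\cap\mathcal K_k)$ is a finitely generated $A$-module, stable under brackets with $A$. By Step 3, $\{a\in A: aA^{(k)}\subset A\}$ is then a nonzero Poisson ideal.

The variety $\operatorname{Spec}A$ is a closed Poisson subvariety of the complex Hamiltonian reduction of $V\oplus V^*$ by $K_{\mathbb C}$. That reduction has finitely many symplectic leaves [Lo, §2.3], so all its closed irreducible Poisson subvarieties have even dimension. The zero set of our ideal therefore has codimension at least $2$ in $\operatorname{Spec}A$. A rational function that is regular outside codimension $2$ lies in $\tilde A$. ∎

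## 5. Leading terms of smooth functions

**Proposition 5.1.** *Let $f\in\mathcal K_k$ and $z\in Z$. Near $[z]$, the function $\sigma_kf$ extends continuously to $X$, and the extension is smooth on the stratum of $[z]$. If all slices near $z$ are good, the extension is locally in $C^\infty(X)$.*

*Proof.* Let $\mathcal F$ denote $C^0$ for the first assertion and $C^\infty$ for the second. We use induction on the dimension and the number of components of $K=G_z$, for all normalized pairs at once. At principal points the assertion is Lemma 3.1.

Otherwise, by (a) and (b), we may assume that $M=V=V^K\times W$, that $z=0$, and that $f$ has compact support. We compute modulo $\hbar^{k+1}$. In principal charts $\rho$ is a series of differential operators. So $\mathcal K_k$ is a Fréchet space, and $\sigma_k:\mathcal K_k\to C^\infty(X_{\rm pr})$ is continuous.

Let $X^\circ\subset X$ be the part where $w\ne0$. Its stabilizers are proper subgroups of $K$. By translation and dilation, all its slices occur arbitrarily near $0$. By induction, $\sigma_k$ maps $\mathcal K_k$ into $\mathcal F(X^\circ)$. This map is continuous by the closed graph theorem.

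*The Taylor part.* Put $f^{(j)}=\frac1{j!}\partial_t^j|_{t=0}\,\delta_tf$. It lies in $\mathcal K_k$ by (c) and closedness. It is a polynomial in $(w,\bar w,\hbar)$ of degree $j$, with coefficients smooth in $y$. By (c) and Proposition 4.1,
$$g_j:=\sigma_kf^{(j)}\in C_c^\infty(V^K)\otimes(\tilde A_W)_{j-2k}.$$
The ring $\tilde A_W$ is nonnegatively graded, with only constants in degree $0$. So $g_j=0$ for $j<2k$, and $g_{2k}$ is a smooth function of $y$. For $j>2k$, the function $g_j$ is continuous on $X^\circ$ and homogeneous of positive degree, so it extends continuously by zero. In the good case, every $g_j$ is the restriction of a homogeneous invariant polynomial in $w,\bar w$ with smooth coefficients.

Let $\chi(w)$ be an invariant cutoff equal to $1$ near $0$. Put
$$f'=\sum_j\chi(w/\varepsilon_j)\star f^{(j)} .$$
The $j$th term has $C^m$ norm $O(\varepsilon_j^{\,j-2k-m})$. If $\varepsilon_j\to0$ fast enough, the series converges in $\mathcal K_k$, and $\sigma_kf'=\sum_j\chi(w/\varepsilon_j)g_j$ converges in $\mathcal F(X)$. On the stratum $w=0$ the sum equals $g_{2k}$.

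*The flat part.* The remainder $f''=f-f'\in\mathcal K_k$ is flat along $w=0$. Hence $\delta_{2^{-n}}f''$ tends to $0$ *rapidly*, meaning faster than every power of $2^{-n}$ in every seminorm. By (c) and continuity, the functions
$$\gamma_n(y,w)=(\sigma_kf'')(y,2^{-n}w)$$
tend rapidly to $0$ in $\mathcal F(X^\circ)$. Thus $\sigma_kf''$ extends continuously by zero. This settles the case $\mathcal F=C^0$.

For $\mathcal F=C^\infty$, note that $C^\infty(X^\circ)$ is a Fréchet quotient of $C^\infty(\{w\ne0\})^K$. Take increasing defining seminorms. Choose $m_n\to\infty$ so that, for large $n$, the $m_n$th quotient seminorm of $\gamma_n$ is less than $2^{-nm_n}$. Lifts $\Gamma_n$ obeying the same bounds tend rapidly to $0$.

Let $\theta$ be invariant and supported in an annulus, with $\sum_{n\ge0}\theta(2^nw)=1$ for small $w\neq0$. Then
$$\sum_{n\geq 0}\theta(2^nw)\,\Gamma_n(y,2^nw)$$
is a smooth invariant function on $V$. It restricts to $\sigma_kf''$ near $w=0$. ∎

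**Proof of Theorem A.** Lemma 2.1, §3 and Proposition 5.1 give existence and part 1.

If all slices are good, a partition of unity gives $\mathcal C=C^\infty(X)$. Then $\rho$ is onto modulo $\hbar$, hence onto. Closed real analytic sets admit continuous linear extension operators for smooth functions [BS, Theorem 0.2.1]. Apply this to each $Z_V$, average, and patch. We get a continuous section $C^\infty(X)\to C^\infty(M)^G$. It induces a continuous bijection
$$C^\infty(X)[[\hbar]]\longrightarrow C^\infty(M)^G[[\hbar]]/\ker\rho$$
of Fréchet spaces. The open mapping theorem makes the transported product continuous. This proves part 2.

For a free action every point of $Z$ is principal, with $V=E$. By Lemmas 2.2 and 3.1, $\rho(f)=0$ exactly when $f$ lies locally in the left ideal generated by $\hat J$. A partition of unity gives part 3. ∎

**Proof of Corollary B.** In the first case, an invariant polynomial vanishing on $Z_V$ is, in the chart of §2, a smooth combination of $p$ and $J_V$. Setting $q=p=0$ and taking Taylor expansions gives (G).

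In the second case, (N) holds for the identity component by [HSS, Theorems 1.3 and 1.4], which prove normality for tori and for $SU(2)$. Normality passes to invariants of a finite group. ∎

## 6. The example

Let $K=SU(2)_0\times SU(2)_1\times SU(2)_2\times SU(2)_3\times U(1)$. Write $S^a$ for the $SU(2)_0$-module of binary forms of degree $a$ in $\mathsf X,\mathsf Y$. Write $D_j$ for the standard module of $SU(2)_j$, and $[n]$ for the twist by the $n$th character of $U(1)$. For $j=1,2,3$, put $C_j=10^j$ and $a_j=C_j/2+1$. Define
$$V=S^1[-1]\ \oplus\ S^1[1]\ \oplus\ \bigoplus_{j=1}^3\big(S^{a_j}\oplus S^{a_j-2}\big)\otimes D_j\,[a_j-1].$$
Put $A=A_V$.

Consider the one-parameter subgroup acting on the weight $(m_0,m_1,m_2,m_3,n)$ with weight $\lambda=\frac12(n-\sum m_j)$. The space $V_{\lambda<0}$ consists of four lines: $m_0=1$ in $S^1[-1]$, and $(m_0,m_j)=(a_j,1)$ in each $S^{a_j}\otimes D_j$. The space $V_0=V_{\lambda=0}$ has eleven unitary coordinates:

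| coordinate | summand | $(m_0,m_j)$ |
|---|---|---|
| $z_x$ | $S^1[-1]$ | $(-1,0)$ |
| $z_y$ | $S^1[1]$ | $(1,0)$ |
| $z_{s_j}$ | $S^{a_j}\otimes D_j$ | $(a_j,-1)$ |
| $z_{r_j}$ | $S^{a_j}\otimes D_j$ | $(a_j-2,1)$ |
| $z_{u_j}$ | $S^{a_j-2}\otimes D_j$ | $(a_j-2,1)$ |

Every vector can be moved into $V_{\lambda\ge0}$: use $SU(2)_0$ to remove the first negative component, and then each $SU(2)_j$ to remove its own. On $V_{\lambda\ge0}$, the $\lambda$-component of $J_V$ vanishes only on $V_0$. Hence $Z_V=K\cdot Z_0$, where $Z_0=Z_V\cap V_0$.

Root vectors shift $\lambda$, so the root components of $J_V$ vanish on $V_0$. With $h_\ell=|z_\ell|^2$, the set $Z_0$ is therefore given by the torus equations
$$h_{s_j}=h_{r_j}+h_{u_j},\qquad h_x-h_y=\sum_{j=1}^3C_j(h_{r_j}+h_{u_j}).\tag{1}$$

Let $\Lambda\cong\mathbb Z^7$ be the lattice of integer solutions $\alpha=(\alpha_\ell)$ of the linear equations (1). Let $z^\alpha$ be the product of the $z_\ell^{\alpha_\ell}$ for $\alpha_\ell\ge0$ and the $\bar z_\ell^{-\alpha_\ell}$ for $\alpha_\ell<0$. Let $\mathbb C[h]$ be the polynomial ring in the seven independent variables $h_y,h_{r_j},h_{u_j}$, and let $\mathfrak n$ be the ideal they generate.

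Hamiltonian vector fields of invariants are tangent to the fixed space $V_0$. So restriction to $Z_0$ is a Poisson embedding
$$A\subset\bigoplus_{\alpha\in\Lambda}\mathbb C[h]\,z^\alpha,\qquad i\{h_\ell,z^\alpha\}=\alpha_\ell z^\alpha .$$
The squared norms of the summands of $V$ show that $\mathbb C[h]\subset A$. Consequently $A=\bigoplus_\alpha A_\alpha$ is graded by $\Lambda$.

Define weights $\alpha_j,\beta_j\in\Lambda$ for $0\le j\le3$ by
$$z^{\alpha_0}=z_xz_y,\qquad z^{\beta_0}=\bar z_yz_x^{C_1-1}z_{s_1}z_{u_1},$$
$$z^{\alpha_j}=z_{r_j}\bar z_{u_j},\qquad z^{\beta_j}=z_x^{C_j}z_{s_j}z_{u_j}\qquad(j\geq1).$$
Put $\Sigma=\{\pm\alpha_1,\pm\alpha_2,\pm\alpha_3\}$ and $\Lambda_0=\sum_{j=0}^3\mathbb Z\alpha_j$.

**Lemma 6.1.**

1. *$z^\alpha\in A$ for $\alpha\in\Lambda_0\setminus\Sigma$.*
2. *$z^{\pm\beta_j}$ and $z^{\pm(\beta_j+\alpha_j)}$ lie in $A$ for $0\le j\le3$.*
3. *$A_\alpha=\mathfrak n z^\alpha$ for $\alpha\in\Sigma$.*

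*Proof.* An equivariant real polynomial map $V\to S^d[n]$ sends $V_0$ into the line $\lambda=0$. It thus defines a function on $Z_0$. Let $T_{d,n}$ be the space of these functions. Multiplication of forms, duality and the invariant pairing give
$$T_{d,n}T_{d',n'}\subset T_{d+d',n+n'},\qquad \overline{T_{d,n}}=T_{d,-n},\qquad T_{d,n}T_{d,-n}\subset A .$$

Clearly $z_x\in T_{1,-1}$ and $z_y\in T_{1,1}$. So $z^{\pm\alpha_0}\in A\cap T_{2,0}$. The $SU(2)_0$-momentum maps of the summands put
$$h_y,\qquad a_jh_{s_j}+(a_j-2)h_{r_j},\qquad (a_j-2)h_{u_j}$$
in $T_{2,0}$. Hence every $h_\ell$ lies in $T_{2,0}$.

Fix $j\geq1$ and drop the index. Write the components in $S^a\otimes D$ and $S^{a-2}\otimes D$ as pairs of forms $Q_\pm$ and $R_\pm$. On $V_0$, up to nonzero constants,
$$Q_+=z_r\mathsf X^{a-1}\mathsf Y,\quad Q_-=z_s\mathsf X^a,\quad R_+=z_u\mathsf X^{a-2},\quad R_-=0.$$
The covariants $Q_-R_+-Q_+R_-$ and $\operatorname{Jac}(Q_-,Q_+)$ give $z_sz_u,\,z_sz_r\in T_{C,C}$. Since $\beta_0+\alpha_0=\beta_1$, this proves part 2.

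Next consider the covariants
$$S^2\ni\phi\mapsto\sum_\pm\langle Q_\pm,\phi R_\pm\rangle,\qquad S^4\ni\phi\mapsto\sum_\pm\langle Q_\pm,\operatorname{Jac}(\phi,R_\pm)\rangle .$$
Both $\mathsf{XY}\cdot\mathsf X^{a-2}$ and $\operatorname{Jac}(\mathsf X^2\mathsf Y^2,\mathsf X^{a-2})$ are nonzero multiples of $\mathsf X^{a-1}\mathsf Y$. Therefore $z^\alpha\in T_{2,0}\cap T_{4,0}$ for $\alpha\in\Sigma$.

It follows that every product of two or three of the $z^{\pm\alpha_j}$, $0\le j\le3$, lies in $A$. This proves part 1. It also follows that $\mathfrak nz^\alpha\subset A$ for $\alpha\in\Sigma$.

Finally, $V$ is multiplicity free. By Schur's lemma, its invariants of bidegree $(1,1)$ are combinations of squared norms, and these have weight $0$. So $z^\alpha\notin A$ for $\alpha\in\Sigma$. ∎

In particular, $z^{\alpha_1}$ lies in the fraction field of $A$ but not in $A$, while its square lies in $A$. Thus $A$ is not normal.

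## 7. Proof of Theorem C

Suppose that $V$ is the slice at a point $o\in X$, and that $C=C^\infty(X)$ has a star product.

### Step 1. Passage to formal power series

Let $F\subset C$ consist of the functions that near $o$ are restrictions of invariant functions flat at $0\in V$. Since $Z_V$ is a cone, Taylor expansion and Borel's theorem identify $C/F$ with the completion $\hat A$ of $A$ by degree.

Choose $r\in C$ that is positive off $o$ and equal to $|w|^2$ near $o$. It is not a zero divisor, and $F=\bigcap_NCr^N$. Also $F=F^2$, because a flat function is divisible, with flat quotient, by a suitable flat radial function (the standard argument of [T, V.2.4]).

In $C_{(k)}=C[[\hbar]]/\hbar^k$ put $F_k=\bigcap_NC_{(k)}\star r^{\star N}$. Since $(\operatorname{ad}r)^k=0$,
$$r^{\star N}\star C_{(k)}\subset C_{(k)}\star r^{\star(N-k)}.$$
So $F_k$ is a two-sided ideal.

Each element of $F$ lies in $C_{(k)}\star r^{\star N}+\hbar C_{(k)}$ for every $N$. Hence a $\star$-product of $k$ elements of $F$ lies in $F_k$. As $F=F^k$, the ideal $F_k$ maps onto $F$. As $r$ is not a zero divisor, $\hbar b\in F_k$ if and only if $b\in F_{k-1}$. We obtain exact sequences
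$$0\to C_{(k-1)}/F_{k-1}\xrightarrow{\ \hbar\ }C_{(k)}/F_k\to\hat A\to0 .$$
Thus $\mathcal A=\varprojlim C_{(k)}/F_k$ is a complete flat deformation of the Poisson algebra $\hat A$. It is a domain because $\hat A$ is one. A bar over an element of $\mathcal A$ will denote reduction modulo $\hbar$.

### Step 2. Weight spaces

Lift a linear form in the seven variables $h$, with rationally independent coefficients, to $H\in\mathcal A$. Modulo $\hbar$, the derivation $\Delta=\hbar^{-1}\operatorname{ad}H$ acts on the spaces $\hat A_\alpha$ by distinct scalars $c(\alpha)$. So $\Delta-c(\alpha)$ is zero on $\hat A_\alpha$ and bijective on its natural complement.

The Fitting decomposition into a nilpotent and a bijective part is preserved by extensions. It therefore lifts to each $\mathcal A/\hbar^k$. Hence
$$\mathcal A_\alpha=\{a\in\mathcal A:(\Delta-c(\alpha))^Na\to0\ \ \hbar\text{-adically}\}$$
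is a direct summand of $\mathcal A$ with reduction $\hat A_\alpha$. The Leibniz rule gives $\mathcal A_\alpha\mathcal A_\beta\subset\mathcal A_{\alpha+\beta}$. The algebra $\mathcal H=\mathcal A_0$ deforms $\mathbb C[[h]]$.

If $z^\alpha\in A$, choose a lift $\zeta_\alpha\in\mathcal A_\alpha$, with $\zeta_0=1$. Then $\mathcal A_\alpha=\zeta_\alpha\mathcal H=\mathcal H\zeta_\alpha$. The equation $g\zeta_\alpha=\zeta_\alpha\tau_\alpha(g)$ defines an automorphism $\tau_\alpha$ of $\mathcal H$, and
$$\hbar^{-1}(\tau_\alpha g-g)\equiv\partial_\alpha\bar g\pmod\hbar .\tag{2}$$
Here $\partial_\alpha h_\ell=\alpha_\ell$. By Lemma 6.1 this applies to the standard basis $\alpha_0,\beta_j,\beta_j+\alpha_j$ $(j\ge1)$ of $\Lambda$, and to its negative.

### Step 3. The algebra $\mathcal H$ is commutative

Suppose not, and let $k$ be maximal with $[\mathcal H,\mathcal H]\subset\hbar^k\mathcal H$. Then $\hbar^{-k}[\cdot,\cdot]$ induces a nonzero biderivation $\Pi$ of $\mathbb C[[h]]$.

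Let $H_a$ lift the seven variables $h_a$. By (2), $\tau_\alpha H_a\in H_a+\hbar\alpha_a+\hbar^2\mathcal H$. So $\tau_\alpha$ fixes $[H_a,H_b]$ modulo $\hbar^{k+2}$. Using (2) again, $\partial_\alpha\Pi(h_a,h_b)=0$ for all standard basis vectors $\alpha$. Thus $\Pi$ has constant coefficients.

For such $\alpha$, the element $g=\zeta_{-\alpha}\zeta_\alpha$ satisfies $\mathcal Hg=g\mathcal H$. Hence $\bar g=\prod h_\ell^{|\alpha_\ell|}$ divides $\Pi(h_a,\bar g)$. The latter has smaller degree, so it is zero. A constant vector field that kills a product of linear forms kills each factor. Each of the seven variables occurs as a factor for some $\alpha$. So $\Pi=0$, a contradiction.

Therefore $\mathcal H$ is a commutative regular local ring of dimension $8$, and in particular a unique factorization domain.

For any $\alpha\in\Lambda$, choose a product $\zeta$ of the $\zeta_\beta$ with total weight $-\alpha$. Every element of $\mathcal A_\alpha\zeta$ commutes with $\mathcal H$. Cancelling $\zeta$, we get $ga=a\tau_\alpha(g)$ for all $a\in\mathcal A_\alpha$ and $g\in\mathcal H$, where $\tau$ is an action of $\Lambda$. We may thus invert the nonzero elements of $\mathcal H$ in $\bigoplus_\alpha\mathcal A_\alpha$.

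### Step 4. The missing monomials determine points

Let $\alpha\in\Sigma$. Left multiplication by $\zeta$ identifies the right module $\mathcal A_\alpha$ with an ideal of $\mathcal H$. After dividing by its greatest common divisor we can write
$$\mathcal A_\alpha=\zeta_\alpha I_\alpha .$$
Here $\zeta_\alpha$ lies in the localization, and the ideal $I_\alpha\subset\mathcal H$ lies in no prime of height one.

By Lemma 6.1, $I_\alpha/\hbar I_\alpha\cong\hat{\mathfrak n}$. The induced map $\hat{\mathfrak n}\to\mathbb C[[h]]$ is nonzero, so it is multiplication by some $g\ne0$. It is therefore injective. This shows that $\mathcal H/I_\alpha$ has no $\hbar$-torsion, and its reduction is $\mathbb C[[h]]/g\hat{\mathfrak n}$.

If $g$ were not a unit, $\mathcal H/I_\alpha$ would have dimension $7$, contrary to the choice of $I_\alpha$. So $g$ is a unit, and $I_\alpha$ is the kernel of a $\mathbb C[[\hbar]]$-algebra homomorphism
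$$P_\alpha:\mathcal H\to\mathbb C[[\hbar]].$$
Rescale $\zeta_\alpha$ by a unit so that $\zeta_\alpha b$ reduces to $z^\alpha\bar b$ for $b\in I_\alpha$.

Put $I_\alpha=\mathcal H$ when $z^\alpha\in A$. Whenever $\zeta_\alpha$, $\zeta_\beta$ and $\zeta_{\alpha+\beta}$ have been defined,
$$\zeta_\beta\zeta_\alpha=\zeta_{\alpha+\beta}\,c,\qquad c\in\mathcal H,\qquad \bar c=z^\alpha z^\beta/z^{\alpha+\beta}.\tag{3}$$
Indeed, the fraction $c$ multiplies $\tau_\alpha(I_\beta)I_\alpha$ into $\mathcal H$, and this ideal lies in no prime of height one. So $c\in\mathcal H$, and reduction modulo $\hbar$ gives $\bar c$.

For $0\le j\le3$ put
$$e_j=\zeta_{\alpha_j},\qquad f_j=\zeta_{-\alpha_j},\qquad \tau_j=\tau_{\alpha_j},\qquad q_j=f_je_j\in\mathcal H .$$
Then $e_jf_j=\tau_j^{-1}q_j$. By (3), generators with different indices commute up to units of $\mathcal H$. Moreover, a word of length at least $2$ that contains no pair $e_j,f_j$ is $\zeta_\beta$ times a unit, for some $\beta\in\Lambda_0\setminus\Sigma$. Such a word lies in $\mathcal A$.

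Apply (3) twice to $f_j(e_j\zeta_{\beta_j})$. This factors $\tau_{\beta_j}q_j$, and hence $q_j$. We obtain $q_j=\pm L_jL_j'$ with $L_j,L_j'\in\mathcal H$ and
$$(\bar L_0,\bar L_0')=(h_x,-h_y),\qquad(\bar L_j,\bar L_j')=(h_{r_j},h_{u_j})\quad(j\ge1).$$
By (1), there is $b\in\mathcal H$ with
$$L_0+L_0'-\sum_{j=1}^310^j(L_j+L_j')=\hbar b .\tag{4}$$
Let $\kappa\in\mathbb C$ be the residue of $b$ at the maximal ideal.

### Step 5. Counting walls

Fix $i\in\{1,2,3\}$ and put $P=P_{\alpha_i}$. Thus $\mathcal A_{\alpha_i}=e_i\ker P$. Call $m\in\mathbb Z$ a *$j$-wall* if $P(\tau_j^mq_j)=0$.

For $L$ in the maximal ideal of $\mathcal H$, let $\langle L\rangle$ be the coefficient of $\hbar$ in $P(L)$. By (2),
$$\langle\tau_j^mL_j\rangle=\langle L_j\rangle+m,\qquad\langle\tau_j^mL_j'\rangle=\langle L'_j\rangle-m .$$
So there are at most two $j$-walls, one from each factor. If there are two, at distance $N_j$, then
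$$t_j:=\langle L_j+L_j'\rangle=\pm N_j .$$

We now list elements of $\mathcal A_{\alpha_i}$. Each is a product of two words that lie in $\mathcal A$. First,
$$f_i^2\cdot e_i^3=e_i\,(\tau_iq_i)(\tau_i^2q_i),\qquad e_i^3\cdot f_i^2=e_i\,(\tau_i^{-1}q_i)(\tau_i^{-2}q_i).$$
So there is an $i$-wall in $\{1,2\}$ and another in $\{-1,-2\}$. Hence
$$2\le N_i\le4.\tag{5}$$

Second, for $j\ne i$, including $j=0$,
$$e_if_j^2\cdot e_j^2=e_i\,q_j(\tau_jq_j),\qquad e_ie_j^2\cdot f_j^2=e_i\,(\tau_j^{-1}q_j)(\tau_j^{-2}q_j).$$
So there is a $j$-wall in $\{0,1\}$ and another in $\{-1,-2\}$. Hence $1\le N_j\le3$.

Third, let $\{i,j,k\}=\{1,2,3\}$. Take $e_if_jf_k\cdot e_ke_j$, and its three variants obtained by exchanging $e_j$ with $f_j$, or $e_k$ with $f_k$, or both. Up to units these four elements are
$$e_i\,(\tau_j^mq_j)(\tau_k^nq_k),\qquad m,n\in\{0,-1\}.$$
Thus $0$ and $-1$ are both $j$-walls, or both $k$-walls. That is,
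$$N_j=1\quad\text{or}\quad N_k=1.\tag{6}$$

Finally, apply $P$ to (4):
$$t_0-10t_1-100t_2-1000t_3=\kappa,\qquad t_j\in\mathbb Z,\quad|t_j|\le4 .$$
This equation has at most one such solution, and $\kappa$ does not depend on $i$. So the numbers $N_j=|t_j|$ are the same for $i=1,2,3$. By (5), $N_1$, $N_2$ and $N_3$ are all at least $2$. This contradicts (6). Hence $C^\infty(X)$ has no star product.

### Step 6. Realization on a cotangent bundle

Replace $K$ by its image in $U(V)$. Put $G=U(V\oplus\mathbb C)$ and $Q=G/K$. Let $\mu\in\mathfrak g^*$ be a nonzero multiple of the last diagonal entry. Its coadjoint orbit is $\mathbb P(V\oplus\mathbb C)$.

The functional $\mu$ vanishes on $\mathfrak k$, so it is a $K$-fixed covector at the base point of $Q$. The point $(\mu,-\mu)\in T^*Q\times\mathcal O_{-\mu}$ lies in the zero level and has stabilizer $K$. Its symplectic slice is $T_{-\mu}\mathcal O_{-\mu}$, which is $V$ for the appropriate sign of $\mu$. So the reduced space of $T^*Q$ at $\mu$ has no star product. ∎
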